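\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{p_\bullet}
\newcommand{\pe}{p_\circ}
\newcommand{\negl}[1]{O(#1^{-\infty})}

\title{A short proof of the law of large numbers for a random walk\\
on dynamic environments with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
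Conchon-\hspace{0pt}-Kerjan and Palaniappan proved that a random walk driven by a
particle system from a general class has a speed for all but countably many
densities, that this speed is strictly increasing, and that at most one density
is exceptional for a Poisson cloud of drifted walks. We give a short and
self-contained proof of these results, strict monotonicity included. It uses no
finite-range model, no soft local times and no renewal structure. For the Poisson
cloud it also shows that the speed is continuous away from the exceptional
density, and that a mixture of $N$ clouds has at most $N$ exceptional densities.
\end{abstract}

\section{Introduction}

In a static random environment on $\Z$, traps can reduce the speed of a random
walk to zero over a whole range of parameters~\cite{Sol}. If the environment is a
system of moving particles, traps eventually dissolve. For conservative systems
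they dissolve slowly, and even the existence of a speed is hard to establish.
Early results covered perturbative regimes~\cite{HHSST,HS}, and \cite{HKT} treated
all densities but two in two driftless environments. The speed was shown to be
strictly increasing in the density in~\cite{CKR}. Finally,
Conchon-\hspace{0pt}-Kerjan and Palaniappan~\cite{CP} proved its existence in a
general class of environments, whose particles may have a drift.

Their proof relies on the finite-range approximation and the strict monotonicity
estimate of~\cite{CKR}, on soft local times, and on the renewal structure
of~\cite{HHSST}. Here we prove the same theorems without these tools. Only
textbook facts, such as the Chernoff and Azuma--Hoeffding bounds, are used without
proof.

\subsection{Model}

\textbf{The environment.}
The environment is a Markov process $(\eta_n)_{n\ge0}$ on $\Sigma=\N_0^{\Z}$,
where $\eta_n(x)$ counts the particles at site $x$ at time $n$. It starts from a
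stationary law $\mu_\rho$, indexed by a density $\rho$ in an interval $J$.

The main example is the \emph{asymmetric Poisson cloud of random walks} (APCRW)
with parameters $\alpha,q\in(0,1)$. In it, $\mu_\rho=\mathrm{Poi}(\rho)^{\otimes\Z}$
and the particles move independently, with steps $+1,0,-1$ of probabilities
$\alpha q$, $1-\alpha$, $\alpha(1-q)$. Their drift is $d=\alpha(2q-1)$.

\medskip\noindent
\textbf{The random walk.}
Fix $0\le\pe<\pf\le1$, and let $U=(U_n)_{n\ge0}$ be i.i.d.\ uniform variables on
$[0,1]$, independent of $\eta$. Set $X_0=0$ and
\begin{equation}\label{eq:walk}
X_{n+1}-X_n=
\begin{cases}
+1&\text{if $U_n\le\pe$, or if $U_n\le\pf$ and $\eta_n(X_n)\ne0$,}\\
-1&\text{otherwise.}
\end{cases}
\end{equation}
We write $\PP^\rho$ for the joint law of $\eta$ and $U$ at density $\rho$.

\subsection{Results}

The conditions in the first theorem are stated in Section~\ref{sec:model}. They
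follow from those of~\cite{CP} by Proposition~\ref{prop:cond}.

\begin{theorem}\label{thm:general}
Let the environment satisfy \ref{P1}--\ref{P4} and \ref{H1}--\ref{H3}. For every
$\rho\in J$ outside an at most countable set, there is a constant $v(\rho)$ such
that
\begin{equation}\label{eq:lln}
X_n/n\longrightarrow v(\rho)\qquad\PP^\rho\text{-a.s.}
\end{equation}
The function $v$ is strictly increasing.
\end{theorem}

\begin{remark}
Without \ref{H2} and \ref{H3}, the same holds with $v$ non-decreasing. As
in~\cite{CP}, the conditions refer to a bounded interval $J$. The range
$(0,\infty)$ is covered by exhausting it with such intervals.
\end{remark}

\begin{theorem}\label{thm:apcrw}
For the APCRW with $0<\pe<\pf<1$, the convergence \eqref{eq:lln} holds with
$v(\rho)\in(-1,1)$ for all $\rho\in(0,\infty)$ except at most one value $\rho_0$.
Away from $\rho_0$, the function $v$ is strictly increasing and continuous.
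\end{theorem}

\begin{corollary}[Mixtures]\label{cor:mix}
Let $\eta$ be the sum of $N$ independent APCRWs with parameters
$\alpha_i,q_i\in(0,1)$ and densities $\beta_i\rho$, where $\beta_i>0$. Then
Theorem~\ref{thm:apcrw} holds with at most one exceptional density for each
distinct value among the drifts $d_i=\alpha_i(2q_i-1)$.
\end{corollary}

The two theorems are those of~\cite{CP}, with continuity added. For mixtures with
unequal drifts, \cite{CP} allows countably many exceptions.

\subsection{Proof structure}

Everything is expressed through the mean speed up to time $L$,
\[
v_L(\rho)=\EE^\rho[X_L]/L .
\]

\noindent\textbf{Existence of the speed.}
From any typical configuration, the mean displacement over the next $L$ steps lies
between $Lv_L(\rho-\eps)$ and $Lv_L(\rho+\eps)$, up to a polylogarithmic error,
where $\eps=1/\log L$. By a union bound, the walk sees only typical configurations
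until time $L^4$. Azuma's inequality then confines $X_n/n$ to an interval
$I_L(\rho)$ for $L^2\le n\le L^4$. Since $I_{L^2}(\rho)\subseteq I_L(\rho)$, the
confinement lasts forever. This gives Theorem~\ref{thm:general}, except for
strictness.

\medskip\noindent\textbf{Strict monotonicity.}
When $U_n\notin(\pe,\pf]$, the walk steps without looking at the environment.
Runs of $o(\log L)$ such steps occur with frequency $L^{-o(1)}$, and they are long
enough for the environment near the walk to relax. After each run, the mean
displacements at two densities can therefore be compared with an error $o(1)$. A
single ordinary step between two runs gains a constant for the higher density.
The resulting gain $L^{-o(1)}$ in $v_L$ exceeds the errors of the first part.

\medskip\noindent\textbf{A single exceptional density.}
If the walk and the particles travel at different speeds, the particles met before
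time $n$ play no role after time $n+\sqrt n$. Resampling them gives
$|v_{2n}-v_n|\le2/\sqrt n$. Hence $v_{2^j}$ converges locally uniformly to a
continuous limit, which rules out exceptional densities.

\subsection{Related works and discussion}

\textbf{Borrowed ideas.}
Passing from one scale to the next at the price of a small change of density comes
from~\cite{CKR}. The observation that this yields a speed off a countable set,
through disjoint intervals, is due to~\cite{CP}. Keeping a local domination while
restoring a global one, and doing so on two scales, is part of the proof of strict
monotonicity in~\cite[Section~5]{CKR}. Steps that ignore the environment were used
to build approximate regeneration times by Comets and Zeitouni~\cite{CZ}, and
in~\cite{AHR} for dynamic environments. That a ballistic walk keeps meeting new
particles is the principle behind the renewal structure of~\cite{HHSST}, where
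continuity of the speed is also noted for the driftless cloud in the ballistic
regime. The coupling in Appendix~\ref{app:apcrw} adapts the repeated matching of
Baldasso and Teixeira~\cite{BT}.

\medskip\noindent\textbf{Differences with earlier proofs.}
Comparing conditional means, one block at a time, removes the finite-range model
and the inductive coupling of whole trajectories in~\cite{CP}.
Section~\ref{sec:strict} replaces~\cite[Section~5]{CKR}, and
Proposition~\ref{prop:double} replaces the renewal structure. To our knowledge,
these arguments are new in this setting.

\medskip\noindent\textbf{Limits of the method.}
We do not decide whether \eqref{eq:lln} holds at $\rho_0$. We also do not obtain
the central limit theorem that a renewal structure would provide.

\subsection{Plan of the paper}

Section~\ref{sec:model} states the conditions and Section~\ref{sec:scales}
compares scales. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general},
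and Theorem~\ref{thm:apcrw} and Corollary~\ref{cor:mix} in
Section~\ref{sec:apcrw}. The conditions are checked in Appendix~\ref{app}.

\subsection{Notation}

Times and sites are integers. For $\xi\in\Sigma$ we put $\theta_x\xi=\xi(x+\cdot)$
and $\xi(I)=\sum_{x\in I}\xi(x)$. Configurations are ordered pointwise, and a
function of configurations is \emph{increasing} if it is non-decreasing for this
order. We write $\negl L$ for a quantity that is $O(L^{-a})$ for every $a>0$. The
implied constants may depend on the model and on quantities declared fixed, and on
nothing else.

\section{General model: conditions and first properties}\label{sec:model}

\subsection{The class of environments}

We are given a bounded open interval $J\subset(0,\infty)$, measures
$(\mu_\rho)_{\rho\in J}$, and for each $\xi\in\Sigma$ the law $\bP^\xi$ of the
environment started from $\xi$. Put $\bP^\rho=\int\mu_\rho(d\xi)\,\bP^\xi$. As
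in~\cite{CKR,CP}, we assume the following.
\begin{enumerate}[label=\textup{(P.\arabic*)},leftmargin=*]
\item\label{P1} Given $(\eta_r)_{r\le n}$, the process
$(\theta_x\eta_{n+s})_{s\ge0}$ has law $\bP^{\theta_x\eta_n}$, for all $x$ and $n$.
\item\label{P2} Each $\mu_\rho$ is invariant under the dynamics and under the
shifts $\theta_x$.
\item\label{P3} The laws $\bP^\xi$ and $\mu_\rho$ are stochastically non-decreasing
in $\xi$ and $\rho$, respectively.
\item\label{P4} There is $c>0$ such that
$\mu_\rho(|\xi(I)-\rho|I||\ge\eps|I|)\le2e^{-c\eps^2|I|}$ for all $\rho\in J$,
$\eps\in(0,1)$ and finite intervals $I$.
\end{enumerate}
Shift invariance of $\mu_\rho$ is implicit in~\cite{CP}, where \ref{P4} is stated
for intervals starting at $0$ and applied to all intervals.

Throughout, $\bP$ and $\bE$ average over the environment only, \emph{with $U$
frozen at an arbitrary value}. The symbols $\PP$ and $\EE$ average over $U$ as
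well.

\subsection{Coupling conditions}

To a large integer $L$ we attach
\[
\eps_L=1/\log L,\qquad \ell_L=\lceil\log^4L\rceil,\qquad \tau_L=\ell_L^{100},
\qquad B_L=[-L,L]\times[\tau_L,L],
\]
and we abbreviate $\tau=\tau_L$. A configuration $\xi$ is \emph{$\rho$-sparse} at
scale $L$ if
\[
\xi(I)\le(\rho+\eps_L/4)|I|\quad\text{for all intervals $I\subseteq[-L^2,L^2]$
with $|I|\ge\lfloor\ell_L/2\rfloor$.}
\]
It is \emph{$\rho$-dense} if $\xi(I)\ge(\rho-\eps_L/4)|I|$ for the same intervals.
The scale is $L$ unless stated otherwise. Since $\eps_L^2\ell_L\ge\log^2L$,
property \ref{P4} and a union bound give
\begin{equation}\label{eq:typical}
\mu_\rho(\xi\text{ is $\rho$-sparse and $\rho$-dense})=1-\negl L .
\end{equation}

The first two conditions below concern all $\rho,\rho'\in J$ with
$\rho'\ge\rho+\eps_L$, all $\rho$-sparse $\xi$ and all $\rho'$-dense $\xi'$. A
coupling means a coupling of $\eta\sim\bP^\xi$ and $\eta'\sim\bP^{\xi'}$.
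\begin{enumerate}[label=\textup{(H.\arabic*)},leftmargin=*]
\item\label{H1} There is a coupling such that, with probability $1-\negl L$, we
have $\eta_s(x)\le\eta'_s(x)$ for all $(x,s)\in B_L$.
\item\label{H2} If moreover $\xi\le\xi'$ on $[-\tau^2,\tau^2]$, there is a coupling
such that, with probability $1-\negl L$, we have $\eta_s(x)\le\eta'_s(x)$ whenever
$|x|\le s\le L$.
\item\label{H3} We have $\pf-\pe<1$, and $\rho\mapsto\mu_\rho(\xi(0)\neq0)$ is
strictly increasing.
\end{enumerate}

\begin{proposition}\label{prop:cond}
\textup{(a)} If $0<\pe<\pf<1$, the APCRW satisfies \ref{P1}--\ref{P4} and
\ref{H1}--\ref{H3} on every bounded $J$.

\textup{(b)} Under \ref{P1}--\ref{P4}, the conditions \textup{(C.1)--(C.3)}
of~\cite{CP} imply \ref{H1}--\ref{H3}.
\end{proposition}

The proof is in Appendix~\ref{app}. For part (b) it is mostly a choice of
parameters.

\subsection{Elementary properties of the walk}

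Let $X^{x,s}_n$ be the position at time $n\ge s$ of the walk that starts from $x$
at time $s$ and follows \eqref{eq:walk}. All these walks use the same variable
$U_n$ at time $n$. Let $\xi_n=\theta_{X_n}\eta_n$ be the configuration seen from
the walk.

\begin{lemma}\label{lem:basic}
Freeze $U$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $x'-x\in2\N_0$ and that $\eta\le\eta'$ along the path of
$X^{x,s}(\eta)$ before time $n$. Then $X^{x,s}_n(\eta)\le X^{x',s}_n(\eta')$.
\item Given $(\eta_r)_{r\le n}$, the process $(\theta_{X_n}\eta_{n+s})_{s\ge0}$
has law $\bP^{\xi_n}$.
\item For $n\le L^4$, we have
$\bP^\rho(\xi_n\text{ is $\rho$-sparse and $\rho$-dense})=1-\negl L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The distance between the walks stays even, so they can only cross from a
common site. There \eqref{eq:walk} preserves their order.

(ii) This is \ref{P1}, since $X_n$ is a function of $(\eta_r)_{r<n}$.

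(iii) For any event $A$, we have
$\bP^\rho(\xi_n\in A)\le\sum_{|x|\le n}\bP^\rho(\theta_x\eta_n\in A)
=(2n+1)\mu_\rho(A)$. Now use \eqref{eq:typical}.
\end{proof}

By (i) and \ref{P3}, both $\bE^\rho X_n$ and $v_n(\rho)$ are non-decreasing in
$\rho$.

\section{Comparison between scales}\label{sec:scales}

This section uses only \ref{P1}--\ref{P4} and \ref{H1}.

\begin{lemma}\label{lem:block}
Let $L$ be large and let $\rho,\rho'\in J$ satisfy $\rho'\ge\rho+\eps_L$. Let
$\xi$ be $\rho$-sparse and $\xi'$ be $\rho'$-dense.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $F$ is an increasing function of $\eta|_{B_L}$ with $|F|\le L$, then
\[
\bE^\xi F\le\bE^{\rho'}F+\negl L,\qquad \bE^{\xi'}F\ge\bE^\rho F-\negl L .
\]
\item For every value of $U$ and every $m\le L$,
\[
\bE^\xi X_m\le\bE^{\rho'}X_m+3\tau,\qquad \bE^{\xi'}X_m\ge\bE^\rho X_m-3\tau .
\]
\end{enumerate}
\end{lemma}

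\begin{proof}
In each part the two inequalities are symmetric, and we prove the first.

(a) By \ref{H1}, $\bE^\xi F\le\bE^\zeta F+\negl L$ for every $\rho'$-dense
$\zeta$. Integrate against $\mu_{\rho'}(d\zeta)$ and use \eqref{eq:typical}.

(b) The case $m\le\tau$ is trivial. For $m>\tau$, Lemma~\ref{lem:basic}(i) gives
$X^{-\tau,\tau}_m\le X_m\le X^{\tau,\tau}_m$ and shows that (a) applies to
$F=X^{\tau,\tau}_m$. By shift invariance,
\[
\bE^\xi X_m\le\bE^{\rho'}X^{\tau,\tau}_m+1
=\bE^{\rho'}X^{-\tau,\tau}_m+2\tau+1\le\bE^{\rho'}X_m+3\tau .\qedhere
\]
\end{proof}

Put $\delta_L=L^{-1/3}$ and define the real interval
\[
I_L(\rho)=\big[\,v_L(\rho-2\eps_L)-4\delta_L,\ v_L(\rho+2\eps_L)+4\delta_L\,\big].
\]

\begin{proposition}\label{prop:scales}
There is $L_0$ such that, whenever $L\ge L_0$ and $\rho\pm2\eps_L\in J$,
\[
I_{L^2}(\rho)\subseteq I_L(\rho)\qquad\text{and}\qquad
\PP^\rho\big(X_n/n\notin I_L(\rho)\big)=\negl n\quad\text{for }n\ge L^2,
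\]
uniformly in $\rho$ and $L$.
\end{proposition}

\begin{proof}
We first show that, if $\rho\pm\eps_L\in J$ and $L^2\le n\le L^4$,
\begin{equation}\label{eq:onescale}
\PP^\rho\big(v_L(\rho-\eps_L)-\delta_L\le X_n/n\le v_L(\rho+\eps_L)+\delta_L\big)
=1-\negl L .
\end{equation}
Let $K=\lfloor n/L\rfloor$ and $h(\xi)=\EE^\xi X_L$. By
Lemma~\ref{lem:basic}(ii), $X_{KL}-\sum_{k<K}h(\xi_{kL})$ is a sum of $K$
martingale increments bounded by $2L$. By Azuma's inequality, its absolute value
exceeds $n\delta_L/2$ with probability at most
$2e^{-n\delta_L^2/(32L)}\le2e^{-L^{1/3}/32}$. By Lemma~\ref{lem:basic}(iii) and
Lemma~\ref{lem:block}(b), averaged over $U$, with probability $1-\negl L$ we have
\[
Lv_L(\rho-\eps_L)-3\tau\le h(\xi_{kL})\le Lv_L(\rho+\eps_L)+3\tau
\qquad\text{for all }k<K .
\]
Replacing $KL$ by $n$ costs at most $2L$, and $3\tau/L+2L/n\le\delta_L/2$ for
large $L$. This proves \eqref{eq:onescale}.

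Taking expectations with $n=L^2$ gives
\[
v_L(\rho-\eps_L)-2\delta_L\le v_{L^2}(\rho)\le v_L(\rho+\eps_L)+2\delta_L .
\]
Apply the upper bound at density $\rho+\eps_L$ and the lower bound at density
$\rho-\eps_L$. Since $2\eps_{L^2}=\eps_L$ and $4\delta_{L^2}\le2\delta_L$, we get
$I_{L^2}(\rho)\subseteq I_L(\rho)$.

Finally, given $n\ge L^2$, choose $R\in\{L,L^2,L^4,\dots\}$ with
$R^2\le n\le R^4$. By \eqref{eq:onescale} at scale $R$, we have
$X_n/n\in I_R(\rho)\subseteq I_L(\rho)$ except with probability
$\negl R=\negl n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{Existence of the speed}

For $\rho\in J$, define
\[
v^-(\rho)=\limsup_{L\to\infty}v_L(\rho-2\eps_L),\qquad
v^+(\rho)=\liminf_{L\to\infty}v_L(\rho+2\eps_L).
\]
By Proposition~\ref{prop:scales} and the Borel--Cantelli lemma, all limit points
of $X_n/n$ lie a.s.\ in $I_L(\rho)$, for every large $L$. Hence
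\begin{equation}\label{eq:sandwich}
v^-(\rho)\le\liminf_nX_n/n\le\limsup_nX_n/n\le v^+(\rho)\qquad\PP^\rho\text{-a.s.}
\end{equation}
Each $v_L$ is non-decreasing, so $v^+(\rho)\le v^-(\rho')$ for $\rho<\rho'$. The
open intervals $(v^-(\rho),v^+(\rho))$ are therefore disjoint, and all but
countably many are empty. When $v^-(\rho)=v^+(\rho)$, we call this value
$v(\rho)$, and \eqref{eq:sandwich} gives \eqref{eq:lln}.

\subsection{Strict monotonicity}\label{sec:strict}

We now assume \ref{H2} and \ref{H3} as well.

\begin{proposition}\label{prop:gain}
For fixed $\rho<\rho'$ in $J$, we have $v_L(\rho')-v_L(\rho)\ge L^{-o(1)}$ as
$L\to\infty$.
\end{proposition}

\begin{proof}[End of the proof of Theorem~\ref{thm:general}]
Following the nested intervals $I_L,I_{L^2},I_{L^4},\dots$ shows that
$v^\pm(\rho)\in I_L(\rho)$ for large $L$. Let $\rho<\rho_1<\rho_2<\rho'$. Since
$\delta_L=L^{-1/3}$, Proposition~\ref{prop:gain} gives, for large $L$,
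\begin{equation}\label{eq:strict}
v^+(\rho)\le v_L(\rho_1)+4\delta_L<v_L(\rho_2)-4\delta_L\le v^-(\rho').
\end{equation}
In particular, $v$ is strictly increasing.
\end{proof}

To prove Proposition~\ref{prop:gain}, we use a second scale $M$ and its relaxation
time $t$:
\[
M=\big\lceil\exp\big((\log L)^{1/1000}\big)\big\rceil,\qquad t=\tau_M .
\]
Thus $t=O((\log L)^{2/5})=o(\log L)$. Also $M=L^{o(1)}$, while $M$ grows faster
than any power of $\tau=\tau_L$. In particular, both $\negl L$ and
$\tau\cdot\negl M$ are $\negl M$.

Freeze $U$. Call step $n$ \emph{blind} if $U_n\notin(\pe,\pf]$. In that case
$X_{n+1}-X_n$ does not depend on the environment. Call a time $s\in[2\tau,L]$
\emph{fresh} if the steps $s-t,\dots,s-1$ are all blind. In the next two lemmas
$\rho<\rho'$ are fixed, $L$ is large, and the errors are uniform in $U$. The first
lemma says that at a fresh time the walk sees equilibrium nearby, up to a change
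of density.

\begin{lemma}\label{lem:fresh}
Let $s$ be fresh, and let $f:\Sigma\to[0,1]$ be increasing and depend only on the
sites in $[-\tau^2,\tau^2]$. Then
\[
\bE^\rho f(\xi_s)\le\mu_{\rho'}(f)+\negl M,\qquad
\bE^{\rho'}f(\xi_s)\ge\mu_\rho(f)-\negl M .
\]
\end{lemma}

\begin{proof}
We prove the first inequality, the second being symmetric. Put $r=s-t\ge\tau$ and
$\rho_1=\rho+\eps_L$. We claim that
\begin{equation}\label{eq:small}
\bP^\rho(\xi_r\text{ is not $\rho_1$-sparse at scale }M)=\negl M .
\end{equation}
Let $A$ be the set of $\xi$ such that, for some $|y|\le\tau$, the configuration
$\theta_y\xi$ is not $\rho_1$-sparse at scale $M$. This event is increasing and
depends only on the sites in $[-L,L]$. By \eqref{eq:typical} at scale $M$, we have
$\mu_{\rho_1}(A)=\negl M$. By Lemma~\ref{lem:basic}(iii), $\xi_{r-\tau}$ is
$\rho$-sparse at scale $L$ with probability $1-\negl L$. Condition at time
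$r-\tau$ and apply Lemma~\ref{lem:block}(a) to $F=\one_A(\eta_\tau)$. This gives
\[
\bP^\rho(\theta_{X_{r-\tau}}\eta_r\in A)\le\mu_{\rho_1}(A)+\negl L=\negl M .
\]
Since $|X_r-X_{r-\tau}|\le\tau$, the claim follows.

As $s$ is fresh, $x=X_s-X_r$ is deterministic, and $|x|\le t$. The function
$F=f(\theta_x\eta_t)$ is increasing and depends only on $\eta|_{B_M}$. Also
$\rho'\ge\rho_1+\eps_M$. Condition at time $r$ and apply
Lemma~\ref{lem:block}(a) at scale $M$. Outside the event in \eqref{eq:small}, the
conditional mean of $f(\xi_s)$ is
\[
\bE^{\xi_r}F\le\bE^{\rho'}F+\negl M=\mu_{\rho'}(f)+\negl M .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:noloss}
If $s$ is fresh and $s\le s'\le L$, then
$\bE^\rho[X_{s'}-X_s]\le\bE^{\rho'}[X_{s'}-X_s]+\negl M$.
\end{lemma}

\begin{proof}
Let $\phi(\xi)=\bE^\xi X_{s'-s}$, computed with the sequence $(U_{s+n})_{n\ge0}$.
By Lemma~\ref{lem:basic}(ii), we must compare $\bE^\rho\phi(\xi_s)$ with
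$\bE^{\rho'}\phi(\xi_s)$. We do so by replacing $\phi$ with a local function of
small oscillation.

Let $S$ be the set of $\rho$-sparse configurations and $D$ the set of
$\rho'$-dense ones, at scale $L$. Put $\bar\rho=(\rho+\rho')/2$ and
$b=\mu_{\bar\rho}(\phi)$. By Lemma~\ref{lem:block}(b),
\[
\phi\le b+3\tau\ \text{ on }S,\qquad\phi\ge b-3\tau\ \text{ on }D .
\]
Define
\[
\psi(\xi)=\sup\Big(\{b-3\tau\}\cup
\big\{\phi(\zeta):\ \zeta\in S,\ \zeta\le\xi\text{ on }[-\tau^2,\tau^2]\big\}\Big).
\]
Then $\psi$ is increasing, depends only on the sites in $[-\tau^2,\tau^2]$, and
takes values in $[b-3\tau,b+3\tau]$. Clearly $\phi\le\psi$ on $S$. By \ref{H2} and
Lemma~\ref{lem:basic}(i), we have $\psi\le\phi+\negl L$ on $D$.

Use Lemma~\ref{lem:basic}(iii) for the first and last inequalities below. For the
middle two, apply Lemma~\ref{lem:fresh} to $f=(\psi-b+3\tau)/(6\tau)$, with the
pairs $(\rho,\bar\rho)$ and $(\bar\rho,\rho')$. Up to an error $\negl M$ at each
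step,
\[
\bE^\rho\phi(\xi_s)\le\bE^\rho\psi(\xi_s)\le\mu_{\bar\rho}(\psi)
\le\bE^{\rho'}\psi(\xi_s)\le\bE^{\rho'}\phi(\xi_s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Fix $\rho<\rho_1<\rho_2<\rho'$. By \ref{H3},
\[
c=\mu_{\rho_2}(\xi(0)\ne0)-\mu_{\rho_1}(\xi(0)\ne0)>0 .
\]
Freeze $U$, and write
$\Delta(s,s')=\bE^{\rho'}[X_{s'}-X_s]-\bE^\rho[X_{s'}-X_s]$.

Call $s\in[2\tau,L-t-1]$ \emph{marked} if step $s$ is not blind, while the $t$
steps before it and the $t$ steps after it are blind. Let $s_1<\dots<s_K$ be the
marked times, and put $s_{K+1}=L$. The times $s_i$ and $s_i+t+1$ are fresh for
$i\le K$, and $s_i+t+1\le s_{i+1}$.

Between times $s_i$ and $s_i+t+1$, only the first step depends on the environment.
It goes right exactly when $\xi_{s_i}(0)\neq0$. Lemma~\ref{lem:fresh} with
$f=\one\{\xi(0)\ne0\}$, and then Lemma~\ref{lem:noloss}, give
\[
\Delta(s_i,s_i+t+1)\ge2c-\negl M,\qquad\Delta(s_i+t+1,s_{i+1})\ge-\negl M .
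\]
Also $\Delta(0,s_1)\ge0$ by monotonicity. Summing, we get $\Delta(0,L)\ge cK$ for
large $L$, whatever the value of $U$. Now average over $U$. With
$p=\pf-\pe\in(0,1)$,
\[
v_L(\rho')-v_L(\rho)\ge\frac{c\,\EE K}{L}
=c\,\frac{L-2\tau-t}{L}\,p\,(1-p)^{2t}=L^{-o(1)},
\]
because $t=o(\log L)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:apcrw} and Corollary~\ref{cor:mix}}
\label{sec:apcrw}

\subsection{Proof of Theorem~\ref{thm:apcrw}}

By Proposition~\ref{prop:cond}(a), everything above applies to the APCRW on any
bounded $J$. The functions $v^\pm$ do not depend on $J$. Each $v_n$ is continuous,
because $X_n$ depends only on the particles starting in $[-2n,2n]$, whose law is
continuous in $\rho$ in total variation.

\begin{proposition}\label{prop:double}
Fix $\kappa>0$ and a bounded set $V$ of densities such that
\begin{equation}\label{eq:ballistic}
\sup_{\rho\in V}\PP^\rho\big(|X_n-dn|\le\kappa n\big)=\negl n .
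\end{equation}
Then $\sup_V|v_{2n}-v_n|\le2/\sqrt n$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\rho\in V$ and $k=\lceil\sqrt n\,\rceil$. The trajectories
$w=(w_s)_{s\ge0}$ of the particles form a Poisson point process $\omega$. Let
$\tilde\omega$ be an independent copy of it.

Let $G$ be the event that the following holds for all $|x|\le n$, $0\le s<n$ and
$n+k\le r\le2n$:
\begin{itemize}
\item the walk on $\omega$ satisfies $|X^{x,s}_r-x-d(r-s)|>\kappa(r-s)$;
\item every trajectory $w$ of $\omega+\tilde\omega$ with $w_s=x$ satisfies
$|w_r-x-d(r-s)|\le\kappa(r-s)$.
\end{itemize}
For given $(x,s,r)$, the first property fails with probability $\negl n$, by
stationarity and \eqref{eq:ballistic}, since $r-s\ge\sqrt n$. The expected number
of trajectories violating the second is at most $4\rho e^{-\kappa^2k/2}$, by
Hoeffding's inequality. Hence $\PP(G^c)=\negl n$.

Let $A$ be the set of all paths $w$ with $w_s=X_s$ for some $s<n$, and put
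\[
\omega'=\omega|_{A^c}+\tilde\omega|_A .
\]
For a deterministic path $\gamma$, with corresponding set $A_\gamma$, the event
$\{(X_s)_{s\le n}=\gamma\}$ depends only on $\omega|_{A_\gamma}$ and
$(U_s)_{s<n}$. It follows that $(\omega',(U_r)_{r\ge n})$ is independent of $X_n$
and has the law of $(\omega,(U_r)_{r\ge n})$. So if $Y^\pm$ are the walks on
$\omega'$ started from $X_n\pm k$ at time $n+k$, then
\[
\EE Y^\pm_{2n}=\EE X_n\pm k+\EE X_{n-k}.
\]

On $G$, no trajectory of $\omega+\tilde\omega$ in $A$ meets $X$ during
$[n+k,2n]$, as we see by taking $x=X_s$. During these times $X$ therefore moves as
a walk on $\omega'$. Lemma~\ref{lem:basic}(i) gives
$Y^-_{2n}\le X_{2n}\le Y^+_{2n}$ on $G$. Since $|X_n-X_{n-k}|\le k$, we conclude
that
\[
|\EE X_{2n}-2\EE X_n|\le2k+4n\PP(G^c).
\]
Dividing by $2n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apcrw}]
By \eqref{eq:strict}, the closed intervals $[v^-(\rho),v^+(\rho)]$ are pairwise
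disjoint. So at most one of them contains $d$, and we call its density $\rho_0$ if
there is one.

Fix any other density $\rho_*$. By the definition of $v^\pm$, there are
arbitrarily large $L$ with $d\notin I_L(\rho_*)$. Fix one to which
Proposition~\ref{prop:scales} applies. As $v_L$ is continuous, there are
$\kappa>0$ and an open interval $V\ni\rho_*$ such that $I_L(\rho)$ is at distance
more than $\kappa$ from $d$ for all $\rho\in V$. Proposition~\ref{prop:scales}
then gives \eqref{eq:ballistic}.

By Proposition~\ref{prop:double}, the continuous functions $v_{2^j}$ converge
uniformly on $V$ to a continuous function $u$. For $\rho\in V$, we thus have
$v_{2^j}(\rho\pm2\eps_{2^j})\to u(\rho)$, whence
$v^+(\rho)\le u(\rho)\le v^-(\rho)$. By \eqref{eq:sandwich}, the convergence
\eqref{eq:lln} holds on $V$ with $v=u$. Strict monotonicity is \eqref{eq:strict}.
Finally, \eqref{eq:walk} gives $-1<2\pe-1\le v\le2\pf-1<1$.
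\end{proof}

\subsection{Proof of Corollary~\ref{cor:mix}}

Record the type of each particle, so that $\xi(x)\in\N_0^N$, and order
configurations coordinatewise. Call $\xi$ $\rho$-sparse or $\rho$-dense if
$\xi^{(i)}/\beta_i$ has that property for every type $i$. Then
\ref{P1}--\ref{P3}, \ref{H3} and \eqref{eq:typical} hold. Running the coupling of
Appendix~\ref{app:apcrw} independently for each type gives \ref{H1} and \ref{H2}.
Sections~\ref{sec:scales} and~\ref{sec:general} use nothing else, apart from the
fact that sparseness and denseness are monotone events depending only on
$[-L^2,L^2]$. So they apply unchanged.

Discard the densities whose interval $[v^-(\rho),v^+(\rho)]$ contains some $d_i$.
There is at most one for each distinct drift. Near any other density,
\eqref{eq:ballistic} holds with each $d_i$ in place of $d$. In the definition of
$G$, require the first property for every $d_i$, and the second with the drift of
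the trajectory's own type. The rest of the proof is the same. \qed

\appendix
\section{Proof of Proposition~\ref{prop:cond}: checking the conditions}\label{app}

We take $L$ large and write $\eps=\eps_L$ and $\ell=\ell_L$. We let $\xi,\xi'$ be
as in \ref{H1}, so that
\begin{equation}\label{eq:sep}
\xi(I)\le(\rho+\eps/4)|I|\qquad\text{and}\qquad\xi'(I)\ge(\rho+3\eps/4)|I|
\end{equation}
for all intervals $I\subseteq[-L^2,L^2]$ with $|I|\ge\lfloor\ell/2\rfloor$.

\subsection{The APCRW}\label{app:apcrw}

Properties \ref{P1}--\ref{P4} are standard facts about Poisson systems of
independent walks, and \ref{H3} holds because
$\mu_\rho(\xi(0)\ne0)=1-e^{-\rho}$. A single coupling gives both \ref{H1} and
\ref{H2}.

\medskip\noindent\textbf{Two particles.}
Put $a=\min(1-\alpha,\alpha q)>0$. Let two particles make the steps $(0,1)$ with
probability $a$ and $(1,0)$ with probability $a$. Otherwise let them make a common
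step, with law chosen to give the correct marginals. (This is a form of Mineka's
coupling, see~\cite{Lin}.) Their difference is a lazy simple random walk. So if
they start within distance $\ell$, they meet within $\ell^3$ steps with
probability at least $1/2$.

\medskip\noindent\textbf{Two clouds.}
We \emph{glue} particles of $\eta$ to distinct particles of $\eta'$, and glued
pairs move together forever. At time $0$, glue as many pairs as possible at each
site. Cut $\Z$ into blocks of length $\ell$, and time into rounds of length
$\ell^3$. At the start of each round, in each block, match as many unglued
particles of $\eta$ as possible with distinct unglued particles of $\eta'$. During
the round, matched pairs follow the two-particle coupling and are glued when they
meet. Distinct pairs and the remaining particles move independently. Each of the
two systems is then an APCRW.

\medskip\noindent\textbf{Success of the coupling.}
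Let $G$ be the event that $\eta_s(I)\le\eta'_s(I)$ for all $s\le\tau$ and all
blocks $I$ meeting $[-3L,3L]$. The variable $\eta_s(I)$ is a sum of independent
Bernoulli variables. Its mean is an average of the numbers $\xi(I-y)$ with
$|y|\le\tau$, so it is at most $(\rho+\eps/4)\ell$ by \eqref{eq:sep}. Likewise,
$\eta'_s(I)$ has mean at least $(\rho+3\eps/4)\ell$. By Chernoff's bound, each is
on the wrong side of $(\rho+\eps/2)\ell$ with probability at most
$e^{-c\eps^2\ell}$, where $c=c(J)>0$. Hence $G$ fails with probability $\negl L$.

Consider a particle of $\eta$ starting in $[-2L,2L]$ and unglued at the start of a
round before time $\tau$. Glued pairs count equally in $\eta_s(I)$ and
$\eta'_s(I)$. So the particle is matched whenever its block satisfies
$\eta_s(I)\le\eta'_s(I)$, and it is then glued during the round with conditional
probability at least $1/2$. The probability that $G$ holds and this particle is
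still unglued at time $\tau$ is thus at most $2^{-\tau/\ell^3}=\negl L$.

There are $O(L)$ such particles by \eqref{eq:sep}, and no other particle of $\eta$
can visit $B_L$. This proves \ref{H1}. Under the assumption of \ref{H2}, all
particles of $\eta$ starting in $[-\tau^2,\tau^2]$ are glued at time $0$. No other
particle of $\eta$ can visit $[-\tau,\tau]$ by time $\tau$, so \ref{H2} holds too.

\subsection{The class of \texorpdfstring{\cite{CP}}{[CP]}}

We recall the parts of the conditions in~\cite[Section~2.2]{CP} that we need.
There, (C.2.1) and (C.2.2) are included in (C.2). We do not use (C.1). Below,
$\nu,c,C$ are positive constants of the model, and $\rho,\rho+\eps\in J$ with
$\eps\in(0,1)$. Call $(\xi,\xi')$ \emph{$(H,m)$-separated} if \eqref{eq:sep} holds
for all intervals $I\subseteq[-H,H]$ with $\lfloor m/2\rfloor\le|I|\le m$. Each
condition provides a coupling of $\eta\sim\bP^\xi$ and $\eta'\sim\bP^{\xi'}$.

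\begin{description}
\item[(C.2.1)] Suppose $\xi\le\xi'$ on $[-H,H]$. Then $\eta_s\le\eta'_s$ on
$[-H+2\nu T,H-2\nu T]$ for all $s\le T$, except with probability
$20e^{-\nu T/4}$.

\item[(C.2.2)] Suppose $H>4\nu T$, $\nu^8T>1$,
$\nu T^{1/4}>C\eps^{-2}(1+|\log^3(\nu T)|)$, and $(\xi,\xi')$ is
$(H,\lfloor T^{1/4}\rfloor)$-separated. Then $\eta_T\le\eta'_T$ on
$[-H+4\nu T,H-4\nu T]$, except with probability $CTHe^{-c\eps^2T^{1/4}}$.

\item[(C.2)] Suppose $\min(H_1,H-H_1-1)>10\nu T>4\nu m^{100}>C$,
$\nu m>C\eps^{-2}(1+|\log^3(\nu m^4)|)$ and $m>80\nu/\eps+\nu^{-2}$. Suppose also
that $(\xi,\xi')$ is $(H,m)$-separated and $\xi\le\xi'$ on $[-H_1,H_1]$. Then
$\eta_s\le\eta'_s$ on $[-H_1+4\nu T,H_1-4\nu T]$ for all $s\le T$, and
$\eta_T\le\eta'_T$ on $[-H+6\nu T,H-6\nu T]$, except with probability
$20Te^{-\nu T/4}+Cm^4He^{-c\eps^2m}$.

\item[(C.3)] For $\rho\in J$ and $m\ge1$ there are $\delta>0$ and $\delta'$ with
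$0<\delta'\le\delta(\pe(1-\pf))^{6(\rho+1)m}$ such that the following holds.
Suppose $\xi\le\xi'$, $\xi([0,m])<\xi'([0,m])$ and
$\xi([-3m+1,3m])\le6(\rho+1)m$. Then $\eta_m(0)=0<\eta'_m(0)$ with probability at
least $2\delta$, and $\eta_m(0)>\eta'_m(0)$ with probability at most $\delta'$.
\end{description}

\noindent\textbf{Conditions \ref{H1} and \ref{H2}.}
For \ref{H1}, apply (C.2.2) with $H=L^2$ and $T=\tau$. For \ref{H2}, apply (C.2)
with $H=L^2$, $T=\tau$, $H_1=\tau^2$ and $m=\ell$. The requirements hold for large
$L$, and the error probabilities are $\negl L$, because $\eps^2\ell\ge\log^2L$.

In both cases we get $\eta_\tau\le\eta'_\tau$ on $[-L^2/2,L^2/2]$. In the second
we also get $\eta_s\le\eta'_s$ on $[-\tau,\tau]$ for all $s\le\tau$. From time
$\tau$ on, use \ref{P1} and (C.2.1) with $T=L$ to keep the domination on $B_L$.
(Only the countably many possible values of the environments in a finite box
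matter, so this last coupling can be chosen measurably in
$(\eta_\tau,\eta'_\tau)$; see \cite[Corollary~5.22]{Vil}.)

\medskip\noindent\textbf{Condition \ref{H3}.}
The bounds on $\delta'$ in (C.3) force $\pe(1-\pf)>0$, so $\pf-\pe<1$. Let
$\rho<\rho'$, and use \ref{P3} to couple $\xi\sim\mu_\rho$ and
$\xi'\sim\mu_{\rho'}$ with $\xi\le\xi'$. By \ref{P4}, for large $m$ the hypotheses
of (C.3) hold with positive probability.

The function $g(\xi)=\bP^\xi(\eta_m(0)\ne0)$ is increasing by \ref{P3}. Under the
hypotheses of (C.3), we have $g(\xi')-g(\xi)\ge2\delta-\delta'>0$. Hence
$\mu_{\rho'}(g)>\mu_\rho(g)$, and by \ref{P2} this is \ref{H3}. \qed

\begin{thebibliography}{99}
\bibitem{AHR} L.~Avena, F.~den Hollander and F.~Redig.
Law of large numbers for a class of random walks in dynamic random environments.
\emph{Electron. J. Probab.} 16 (2011), 587--617.

\bibitem{BT} R.~Baldasso and A.~Teixeira.
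How can a clairvoyant particle escape the exclusion process?
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018). arXiv:1605.07575.

\bibitem{CZ} F.~Comets and O.~Zeitouni.
A law of large numbers for random walks in random mixing environments.
\emph{Ann. Probab.} 32 (2004), 880--914.

\bibitem{CKR} G.~Conchon-\hspace{0pt}-Kerjan, D.~Kious and P.-F.~Rodriguez.
Sharp threshold for the ballisticity of the random walk on the exclusion process.
arXiv:2409.02096 (2024).

\bibitem{CP} G.~Conchon-\hspace{0pt}-Kerjan and T.~Palaniappan.
Law of Large Numbers for a random walk on dynamic environments with drift.
arXiv:2605.26869 (2026).

\bibitem{HHSST} M.~Hil\'ario, F.~den Hollander, R.~S.~dos Santos, V.~Sidoravicius
and A.~Teixeira. Random walk on random walks.
\emph{Electron. J. Probab.} 20 (2015). arXiv:1401.4498.

\bibitem{HKT} M.~Hil\'ario, D.~Kious and A.~Teixeira.
Random walk on the simple symmetric exclusion process.
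\emph{Comm. Math. Phys.} 379 (2020), 61--101.

\bibitem{HS} F.~Huveneers and F.~Simenhaus.
Random walk driven by the simple exclusion process.
\emph{Electron. J. Probab.} 20 (2015), no.~105.

\bibitem{Lin} T.~Lindvall. \emph{Lectures on the Coupling Method}. Wiley, 1992.

\bibitem{Sol} F.~Solomon. Random walks in a random environment.
\emph{Ann. Probab.} 3 (1975), 1--31.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

\end{document}
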